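\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\tA}{\tilde{\mathfrak{a}}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\hoB}{\mathsf{ho}(B_{\infty})}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
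\newcommand{\sep}{\,|\,}

\title{Comparing Hochschild complexes by retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short and elementary proof of Lowen's comparison
theorem, which relates the Hochschild complexes of a diagram of map-graded
categories to those of its Grothendieck constructions. We retract the
Grothendieck construction over each slice onto its terminal fibre, and
deduce all parts of the theorem from the rows and columns of one double
complex. Arrow categories, thin ideals and cohomology with support are not
needed. The index category, originally assumed to be a delta, may be any
small category.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild complex $\CC(\AAA)$ of a linear category carries a
$B_{\infty}$-structure, which underlies its role in deformation theory.
Comparing two such structured complexes takes some care, since cochains
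cannot be transported along a general functor. They can be restricted along
a fully faithful one, and Keller \cite{keller} turned this fact into a method
of comparison by embedding two categories in a common arrow category. The
method was applied to abelian categories and ringed spaces by Lowen and Van
den Bergh \cite{LVdB}, and it is also the basis of recent work on
functoriality such as \cite{hanwang}.

In \cite{support}, Lowen develops this circle of ideas for the map-graded
categories of \cite{lowenmap}, where \emph{subcartesian} functors take the
place of fully faithful ones. Her main theorem
\cite[Theorems 1.3 and 6.14]{support} has the following setting. Let $\ccc$
be a small category and let $\ccc^{\ast}$ be obtained by adding a new
terminal object $\ast$. Consider a pseudofunctor $X \longmapsto \AAA_X$ from
$\ccc^{\ast}$ to map-graded categories and subcartesian functors. Let
$\tA|_C$ be its Grothendieck construction over the slice $\ccc/C$, and
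$\tA = \tA|_{\ast}$ the one over $\ccc$. There are canonical functors
$I_C: \AAA_C \lra \tA|_C$ and $H: \tA \lra \AAA_{\ast}$, and $H$ defines a
bimodule $M_H$. We prove the theorem in the following form (see Theorem
\ref{thmmain}).

\begin{theorem}\label{thmintro}
The maps $I_C^{\ast}: \CC(\tA|_C) \lra \CC(\AAA_C)$ are quasi-isomorphisms,
natural in $C \in \ccc$ in the homotopy category of $B_{\infty}$-algebras.
The map $H^{\ast}$ is a quasi-isomorphism if and only if the canonical
morphism
$$\omega: 1_{\AAA_{\ast}} \lra \RHom_{\tA}(M_H, M_H)$$
induces a quasi-isomorphism of Hochschild complexes. In that case
$(H^{\ast})^{-1}$ extends $(I_C^{\ast})_C$ to a natural isomorphism on
$\ccc^{\ast}$.
\end{theorem}

The proof in \cite{support} assumes that $\ccc$ is a delta, so that the
terminal object can be split off from $\ccc/C$. It has three layers:
\begin{enumerate}
\item[(i)] Thin ideals are used to recognize $\tA|_C$ as an arrow category.
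\item[(ii)] The exact sequence for cohomology with support places the
Hochschild complex of an arrow category in a homotopy bicartesian square,
whose maps are identified through tensor-Hom adjunctions.
\item[(iii)] A graded version of Keller's compatibility theorem matches the
resulting zigzags with restriction maps.
\end{enumerate}
Our simplification is to study a retraction $H_C: \tA|_C \lra \AAA_C$ instead
of the inclusion $I_C$. It is defined by the same formula as $H$, so the
objects $C$ and $\ast$ can be treated together and there is nothing to
decompose. This removes (i). The retractions satisfy a strict identity of
functors, \eqref{eqkey}, from which naturality follows by cancellation. This
removes (iii). What remains of (ii) is one double complex, which the
statement about $\omega$ requires in any case. We show that its augmented
rows, and for $H_C$ also its augmented columns, are exact by substituting an
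identity morphism in the cocycle equation.

In \S \ref{parmap} we fix conventions, in \S \ref{parbimod} we study the
double complex, and in \S \ref{pargroth} we deduce the theorem. We take only
definitions from \cite{support}. The one homological result we quote is the
acyclic assembly lemma for first quadrant double complexes.

The ingredients have well-known precedents. The bimodule criterion is due to
Keller \cite{keller}; see also \cite[\S 4]{LVdB} and
\cite[\S 5.10]{support}. Up to a shift, our double complex is the one that
occurs as a kernel in his argument, and we treat it in the manner of the
proof of Quillen's Theorem A \cite{quillen}. For ordinary categories, the
Grothendieck constructions over slices and their retractions appear in
Thomason's work \cite{thomason}. The closest use of them that we know is by
Pirashvili and Redondo \cite[\S 5]{PR}, who apply the same adjoint pair to
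Baues--Wirsching cohomology groups of strict diagrams, by means of an
invariance theorem extending one of Muro \cite{muro}. The contribution of the
present paper is to show that this retraction yields the whole of Lowen's
theorem, including its $B_{\infty}$-naturality for pseudofunctors.

\section{Map-graded categories and Hochschild complexes}\label{parmap}

Throughout, $k$ is a commutative ring and graded categories are small. In
this section we recall the definitions from \cite{lowenmap, support}, in a
notation which lets us leave the grading categories implicit.

\subsection{Graded categories and functors}

A category $\AAA$ \emph{graded} over a small category $\uuu$ has sets of
objects $\AAA_U$ for $U \in \uuu$, and $k$-modules $\AAA_u(A,A')$ for
$u: U \lra U'$, $A \in \AAA_U$ and $A' \in \AAA_{U'}$. It has a bilinear,
associative and unital composition lying over that of $\uuu$. We regard
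$\AAA$ as an ordinary category in which the set of morphisms $A \lra A'$ is
the \emph{disjoint union} $\coprod_u \AAA_u(A,A')$. Thus every morphism has a
\emph{degree} $u$, and every degree has its own zero. Morphisms are
\emph{parallel} if they have the same source, target and degree.

A \emph{graded functor} $F: \BBB \lra \AAA$ is a functor which lies over a
given functor $\varphi$ of grading categories and is linear in each degree.
It is \emph{subcartesian} if all the maps
$$F: \BBB_v(B,B') \lra \AAA_{\varphi(v)}(FB,FB')$$
are bijective. A \emph{graded transformation} is a natural transformation
lying over a given one between the functors of grading categories. We call a
morphism $g \in \AAA_v(A',A)$ \emph{cocartesian} if all the maps
$- \circ g: \AAA_u(A,A'') \lra \AAA_{uv}(A',A'')$ are bijective. Every
isomorphism is cocartesian.

\subsection{Cochains and restriction}

A cochain $\phi \in \CC^n(\AAA)$ assigns to each string
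$A_0 \xleftarrow{a_1} \cdots \xleftarrow{a_n} A_n$ a morphism
$\phi(a_1, \dots, a_n)$ parallel to $a_1 \cdots a_n$. It is required to be
multilinear, which will always mean multilinear for fixed objects and
degrees. A string of length $0$ is an object, and its composite is the
identity. The differential is
\begin{align*}
d\phi(a_1, \dots, a_{n+1}) = {} & a_1 \phi(a_2, \dots, a_{n+1})
+ \sum_{i=1}^{n} (-1)^i \phi(\dots, a_i a_{i+1}, \dots) \\
& + (-1)^{n+1} \phi(a_1, \dots, a_n) a_{n+1}.
\end{align*}
Allowing values in an $\AAA$-bimodule $E$ gives the complex $\CC(\AAA,E)$,
and $\CC(\AAA)$ is the case of the identity bimodule $1_{\AAA}$. For a
complex of bimodules we take the total complex.

If $F: \BBB \lra \AAA$ is subcartesian and $\phi \in \CC^n(\AAA)$, there is a
unique $F^{\ast}\phi \in \CC^n(\BBB)$ with
$$F\big((F^{\ast}\phi)(b_1, \dots, b_n)\big) = \phi(Fb_1, \dots, Fb_n),$$
and we have $(FG)^{\ast} = G^{\ast}F^{\ast}$. The $B_{\infty}$-operations on
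$\CC(\AAA)$ are signed sums of substitutions of cochains into one another,
possibly involving the $2$-cochain given by composition
\cite{getzlerjones, lowenmap}. By its defining formula, $F^{\ast}$ preserves
substitution and the composition cochain, so it is a morphism of
$B_{\infty}$-algebras. The homotopy category $\hoB$ is obtained from the
category of $B_{\infty}$-algebras by inverting quasi-isomorphisms.

\section{The bimodule criterion}\label{parbimod}

In this section $H: \BBB \lra \AAA$ is an arbitrary subcartesian functor. In
\S \ref{pardouble} we write out the double complex attached to $H$, and in
\S \ref{parrows} we examine its rows and columns. This leads to Proposition
\ref{propcrit}, which tells us when $H^{\ast}$ is a quasi-isomorphism.

\subsection{The double complex}\label{pardouble}

The $\AAA$-$\BBB$-bimodule $M_H$ consists of the morphisms $m: HB \lra A$ of
$\AAA$, where the object $B \in \BBB$ is part of the datum. As in
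\cite[\S 5.10]{support}, its derived endomorphisms over $\BBB$ are formed
with the bar resolution:
$$E = \RHom_{\BBB}(M_H,M_H)
= \Hom_{\BBB}(M_H \otimes_{\BBB} \mathrm{Bar}(\BBB), M_H).$$
Explicitly, an element $g \in E^q_u(A,A')$ is a multilinear function of a
string $\bb = (B_0 \xleftarrow{b_1} \cdots \xleftarrow{b_q} B_q)$ in $\BBB$
and a morphism $m: HB_0 \lra A$. Its value $g(m \sep \bb)$ is a morphism
$HB_q \lra A'$ of degree $u \circ \deg(m\,H(b_1 \cdots b_q))$. The
$\AAA$-bimodule structure is $(a'ga)(m \sep \bb) = a'g(am \sep \bb)$, and the
canonical morphism $\omega: 1_{\AAA} \lra E$ sends $a$ to the element
$m \longmapsto am$ of $E^0$.\footnote{This morphism is called $\lambda$ in
\cite[\S 5.10]{support}. In \cite[Theorem 6.14]{support}, where
$\BBB = \tA$, it is called $\omega$ and its target is written
$\RHom_{\tA\op}(M_H,M_H)$.}

Hence $\CC(\AAA,E) = \Tot K$, where $K^{p,q} = \CC^p(\AAA,E^q)$ consists of
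the multilinear functions $f(\ba \sep m \sep \bb)$ of
$$\ba = (A_0 \xleftarrow{a_1} \cdots \xleftarrow{a_p} A_p), \qquad
A_p \xleftarrow{m} HB_0, \qquad
\bb = (B_0 \xleftarrow{b_1} \cdots \xleftarrow{b_q} B_q)$$
with values parallel to $a_1 \cdots a_p \, m \, H(b_1 \cdots b_q)$. On
$K^{p,q}$ the total differential is $D = d' + (-1)^p d''$, where the
commuting Hochschild and bar differentials are
\begin{align*}
d'f(a_1, \dots, a_{p+1} \sep m \sep \bb) = {}
& a_1 f(a_2, \dots, a_{p+1} \sep m \sep \bb) \\
& + \sum_{i=1}^{p} (-1)^i f(\dots, a_i a_{i+1}, \dots \sep m \sep \bb) \\
& + (-1)^{p+1} f(a_1, \dots, a_p \sep a_{p+1} m \sep \bb), \\[1ex]
d''f(\ba \sep m \sep b_1, \dots, b_{q+1}) = {}
& f(\ba \sep m\,Hb_1 \sep b_2, \dots, b_{q+1}) \\
& + \sum_{j=1}^{q} (-1)^j f(\ba \sep m \sep \dots, b_j b_{j+1}, \dots) \\
& + (-1)^{q+1} f(\ba \sep m \sep b_1, \dots, b_q)\,Hb_{q+1}.
\end{align*}
Define $\alpha: \CC^p(\AAA) \lra K^{p,0}$ and
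$\beta: \CC^q(\BBB) \lra K^{0,q}$ by
$$(\alpha\phi)(\ba \sep m \sep) = \phi(\ba)\,m, \qquad
(\beta\psi)(\sep m \sep \bb) = m\,H(\psi(\bb)).$$
The formulas give $d'\alpha = \alpha d$, $d''\alpha = 0$,
$d''\beta = \beta d$ and $d'\beta = 0$. So $\alpha$ and $\beta$ are chain
maps to $\Tot K$. By definition, $\alpha = \CC(\AAA,\omega)$.

\subsection{Rows and columns}\label{parrows}

\begin{definition}\label{deflift}
The functor $H$ has \emph{unique lifts} if for every $A \in \AAA$ there is an
object $\hat{A} \in \BBB$ with $H\hat{A} = A$ and the following property: for
all $B \in \BBB$ and $m: HB \lra A$, there is exactly one
$\hat{m}: B \lra \hat{A}$ with $H\hat{m} = m$.
\end{definition}

In this situation the lift of $m\,Hb$ is $\hat{m}b$, by uniqueness. Lifting
is also linear in each degree $s$. Indeed, if the lift of
$0 \in \AAA_s(HB,A)$ has degree $v$, then lifting on $\AAA_s(HB,A)$ is the
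inverse of the linear bijection $H: \BBB_v(B,\hat{A}) \lra \AAA_s(HB,A)$.

\begin{lemma}\label{lemexact}
\begin{enumerate}
\item Every row
$0 \to \CC^q(\BBB) \xrightarrow{\beta} K^{0,q} \xrightarrow{d'} K^{1,q}
\to \cdots$ is exact.
\item If $H$ has unique lifts, then every column
$0 \to \CC^p(\AAA) \xrightarrow{\alpha} K^{p,0} \xrightarrow{d''} K^{p,1}
\to \cdots$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $1$ for the identity of $HB_0$. Taking $m = 1$ shows that $\beta$
is injective. Let $f \in K^{p,q}$ satisfy $d'f = 0$, and evaluate this
equation at $(\ba, m \sep 1 \sep \bb)$. For $p = 0$ we find
$$f(\sep m \sep \bb) = m\,f(\sep 1 \sep \bb).$$
As $H$ is subcartesian, there is a cochain $\psi$ with
$H(\psi(\bb)) = f(\sep 1 \sep \bb)$, and then $f = \beta\psi$. For $p > 0$ we
find $d'g + (-1)^{p+1}f = 0$, where $g \in K^{p-1,q}$ is given by
$$g(a_1, \dots, a_{p-1} \sep m \sep \bb)
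= f(a_1, \dots, a_{p-1}, m \sep 1 \sep \bb).$$

(2) Now write $1$ for the identity $H\hat{A}_p \lra A_p$. Taking $m = 1$
shows that $\alpha$ is injective. Let $f \in K^{p,q}$ satisfy $d''f = 0$, and
evaluate this equation at $(\ba \sep 1 \sep \hat{m}, \bb)$. For $q = 0$ we
find
$$f(\ba \sep m \sep) = f(\ba \sep 1 \sep)\,m,$$
so $f = \alpha\phi$ with $\phi(\ba) = f(\ba \sep 1 \sep)$. For $q > 0$, since
$\hat{m}b_1$ is the lift of $m\,Hb_1$, we find $f - d''g = 0$, where
$g \in K^{p,q-1}$ is given by
\[
g(\ba \sep m \sep b_1, \dots, b_{q-1})
= f(\ba \sep 1 \sep \hat{m}, b_1, \dots, b_{q-1}). \qedhere
\]
\end{proof}

\subsection{Quasi-isomorphisms}

We use the acyclic assembly lemma \cite[\S 2.7]{weibel} in the following
form. Let $K$ be a first quadrant double cochain complex and
$L \lra K^{0,\bullet}$ a chain map such that every sequence
$0 \to L^q \to K^{0,q} \to K^{1,q} \to \cdots$ is exact. Then
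$L \lra \Tot K$ is a quasi-isomorphism. The same holds with rows and columns
exchanged.

\begin{proposition}\label{propcrit}
The map $H^{\ast}: \CC(\AAA) \lra \CC(\BBB)$ is a quasi-isomorphism if and
only if $\CC(\AAA,\omega)$ is one. Both are quasi-isomorphisms if $H$ has
unique lifts.
\end{proposition}

\begin{proof}
By Lemma \ref{lemexact}, $\beta$ is always a quasi-isomorphism, and
$\alpha = \CC(\AAA,\omega)$ is one if $H$ has unique lifts. It therefore
suffices to show that $\beta H^{\ast}$ is homotopic to $\alpha$.

For $\phi \in \CC^n(\AAA)$, define $\bar{\phi} \in (\Tot K)^{n-1}$ by erasing
the bars:
$$\bar{\phi}(\ba \sep m \sep \bb) = \phi(\ba, m, H\bb).$$
Let $p + q = n$. Separating the first $p+1$ terms of $d\phi(\ba,m,H\bb)$ from
the last $q+1$ gives
$$\overline{d\phi} = d'\bar{\phi} + (-1)^{p+1} d''\bar{\phi}
\qquad \text{in } K^{p,q},$$
with two changes on the edges. For $p = 0$, the term $d'\bar{\phi}$ is
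replaced by $m\,\phi(H\bb)$, that is, by $\beta H^{\ast}\phi$. For $q = 0$,
the term $d''\bar{\phi}$ is replaced by $\phi(\ba)\,m$, that is, by
$\alpha\phi$. So if we put $h\phi = (-1)^p\bar{\phi}$ in $K^{p,\bullet}$, we
obtain $Dh + hd = \beta H^{\ast} - \alpha$.
\end{proof}

\section{Grothendieck constructions}\label{pargroth}

In this section $\ccc$ is any small category. We recall the Grothendieck
constructions over its slices in \S \ref{parslices}, define the functors
$H_X$ in \S \ref{parretract}, and prove the comparison theorem in
\S \ref{parcomp}. All constructions and identities are understood to apply
simultaneously to the graded categories and to their grading categories.

\subsection{Diagrams and slices}\label{parslices}

\begin{definition}\label{defdiag}
A \emph{diagram} on a small category consists of graded categories $\AAA_X$,
subcartesian functors $F_x: \AAA_Y \lra \AAA_X$ for $x: Y \lra X$, and graded
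transformations $\gamma_{x,y}: F_{xy} \lra F_xF_y$ with cocartesian
components. We require $F_1 = 1$, $\gamma_{x,1} = \gamma_{1,x} = 1$ and
\begin{equation}\label{eqcoh}
(\gamma_{x,y}F_z) \circ \gamma_{xy,z} = (F_x\gamma_{y,z}) \circ \gamma_{x,yz}.
\end{equation}
\end{definition}

The pseudofunctors of \cite[\S 6.8]{support}, which are normalized by the
conventions of \cite[\S 6.2]{support}, are the diagrams with all
$\gamma_{x,y}$ invertible. The extra generality is there to accommodate
Example \ref{extaut}.

Fix a diagram on $\ccc$. For $X \in \ccc^{\ast}$, the graded category
$\tA|_X$ has as objects the pairs $(x,A)$ with $C \in \ccc$, $x: C \lra X$
and $A \in \AAA_C$. A morphism $(x',A') \lra (x,A)$ is a pair $(c,a)$, where
$c$ is a morphism of $\ccc$ with $xc = x'$ and $a: F_cA' \lra A$. Its degree
is $(c,\deg a)$, the linear structure is in the variable $a$, and composition
is given by
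$$(c,a)(c',a') = (cc',\; a \circ F_c(a') \circ \gamma_{c,c'}).$$
Thus $\tA|_C$ is the Grothendieck construction over $\ccc/C$, and
$\tA = \tA|_{\ast}$ is the one over $\ccc$. For $x: Y \lra X$ in
$\ccc^{\ast}$ and $C \in \ccc$, we have subcartesian functors
\begin{align*}
\tilde{F}_x &: \tA|_Y \lra \tA|_X, & (y,A) &\longmapsto (xy,A),
& (c,a) &\longmapsto (c,a), \\
I_C &: \AAA_C \lra \tA|_C, & A &\longmapsto (1_C,A),
& a &\longmapsto (1_C,a),
\end{align*}
and $\tilde{F}_x\tilde{F}_y = \tilde{F}_{xy}$. In \cite{support}, $I_C$ is
denoted by $F_C$.

\subsection{Retractions}\label{parretract}

Suppose now that the diagram is extended to $\ccc^{\ast}$. For every
$X \in \ccc^{\ast}$ we define
$$H_X: \tA|_X \lra \AAA_X, \qquad H_X(x,A) = F_xA, \qquad
H_X(c,a) = F_x(a) \circ \gamma_{x,c},$$
where $(x,A)$ is the target of $(c,a)$. For $X = \ast$ this is the functor
$H: \tA \lra \AAA_{\ast}$ of \cite[\S 6.8]{support}.

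\begin{lemma}\label{lemretract}
Each $H_X$ is a subcartesian functor. For $C \in \ccc$ and $x: C \lra X$ we
have
\begin{equation}\label{eqkey}
H_X \tilde{F}_x I_C = F_x.
\end{equation}
In particular $H_C I_C = 1$. Moreover, $H_C$ has unique lifts for every
$C \in \ccc$.
\end{lemma}

\begin{proof}
By naturality of $\gamma_{x,c}$ and \eqref{eqcoh},
$$F_x(a) \circ \gamma_{x,c} \circ F_{xc}(a') \circ \gamma_{xc,c'}
= F_x\big(a \circ F_c(a') \circ \gamma_{c,c'}\big) \circ \gamma_{x,cc'},$$
so $H_X$ preserves composition. Since $\gamma_{x,1} = 1$, it preserves
identities and satisfies \eqref{eqkey}. It is subcartesian because $F_x$ is
subcartesian and $\gamma_{x,c}$ has cocartesian components.

Finally, the morphisms $(c,A') \lra (1_C,A)$ in $\tA|_C$ are precisely the
pairs $(c,m)$ with $m: F_cA' \lra A$, and $H_C(c,m) = m$. So $H_C$ has unique
lifts, with $\hat{A} = (1_C,A)$.
\end{proof}

\begin{example}\label{extaut}
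Every diagram on $\ccc$ has a \emph{tautological extension}
\cite[Example 6.13]{support}, with $\AAA_{\ast} = \tA$ and
$F_x = \tilde{F}_xI_C$ for $x: C \lra \ast$. For such $x$, the components of
$\gamma_{x,c}$ are the morphisms $(c,1)$, which need not be invertible. They
are natural because $(c,1)(1,a) = (c,F_ca) = (1,F_ca)(c,1)$, and cocartesian
because $(e,a)(c,1) = (ec, a \circ \gamma_{e,c})$. Both sides of
\eqref{eqcoh} for the triple $x,c,c'$ equal $(cc',\gamma_{c,c'})$. Since
$(1,a)(c,1) = (c,a)$, the functor $H$ is the identity of $\tA$.
\end{example}

\subsection{The comparison theorem}\label{parcomp}

The following statement contains \cite[Theorem 6.14]{support}, with the parts
numbered in the same way.

\begin{theorem}\label{thmmain}
Let $\ccc$ be a small category and consider a diagram on $\ccc^{\ast}$.
\begin{enumerate}
\item The maps $I_C^{\ast}$ are quasi-isomorphisms, and for every
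$c: C' \lra C$ in $\ccc$ the following square commutes in $\hoB$:
$$\xymatrix{
{\CC(\tA|_C)} \ar[r]^{I_C^{\ast}} \ar[d]_{\tilde{F}_c^{\ast}}
& {\CC(\AAA_C)} \ar[d]^{F_c^{\ast}} \\
{\CC(\tA|_{C'})} \ar[r]_{I_{C'}^{\ast}} & {\CC(\AAA_{C'}).} }$$
\item Both $X \longmapsto \CC(\tA|_X)$ and $X \longmapsto \CC(\AAA_X)$ are
functors $(\ccc^{\ast})\op \lra \hoB$. The $I_C^{\ast}$ form an isomorphism
between their restrictions to $\ccc$. Its inverse extends to a morphism on
$\ccc^{\ast}$ with components $H_X^{\ast}$.
\item The map $H^{\ast}: \CC(\AAA_{\ast}) \lra \CC(\tA)$ is a
quasi-isomorphism if and only if
$\omega: 1_{\AAA_{\ast}} \lra \RHom_{\tA}(M_H,M_H)$ induces a
quasi-isomorphism $\CC(\AAA_{\ast},\omega)$. In that case, the $I_C^{\ast}$
together with $(H^{\ast})^{-1}$ form an isomorphism of functors on
$\ccc^{\ast}$. These conditions hold for the tautological extension.
\end{enumerate}
\end{theorem}

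Two small examples explain the form of the statement.

\begin{example}
Let $k \neq 0$ and take the constant diagram with value the trivially graded
algebra $k$.
\begin{enumerate}
\item For $\ccc = (0 \to 1)$, the two composites in the square are, in
cochain degree $0$, the two projections $k \times k \lra k$. Naturality of
the $I_C^{\ast}$ must therefore be understood in $\hoB$, as in
\cite[Theorem 1.3]{support}.
\item For $\ccc$ discrete with two objects, $H^{\ast}$ induces the diagonal
$k \lra k \times k$ on $HH^0$. An extension of $(I_C^{\ast})_C$ to
$\ccc^{\ast}$ would provide a right inverse of this map. So without the
condition in (3), the comparison on $\ccc^{\ast}$ has to go in the direction
of the $H_X^{\ast}$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $C \in \ccc$. By Lemma \ref{lemretract} and Proposition \ref{propcrit},
$H_C^{\ast}$ is a quasi-isomorphism. As $I_C^{\ast}H_C^{\ast} = 1$, so is
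$I_C^{\ast}$, and the two are mutually inverse in $\hoB$. For
$x: C \lra X$ in $\ccc^{\ast}$, the identity \eqref{eqkey} gives
\begin{equation}\label{eqconj}
F_x^{\ast} = I_C^{\ast}\,\tilde{F}_x^{\ast}\,H_X^{\ast}.
\end{equation}
From now on we compute in $\hoB$. For $c: C' \lra C$ in $\ccc$ we obtain
$$F_c^{\ast}I_C^{\ast}
= I_{C'}^{\ast}\tilde{F}_c^{\ast}H_C^{\ast}I_C^{\ast}
= I_{C'}^{\ast}\tilde{F}_c^{\ast},$$
which proves (1).

The assignment $X \longmapsto \CC(\tA|_X)$ is a functor because
$\tilde{F}_x\tilde{F}_y = \tilde{F}_{xy}$. By (1) and \eqref{eqconj},
$$F_c^{\ast}F_x^{\ast}
= I_{C'}^{\ast}\tilde{F}_c^{\ast}\tilde{F}_x^{\ast}H_X^{\ast}
= F_{xc}^{\ast},$$
so $X \longmapsto \CC(\AAA_X)$ is a functor as well. Composing \eqref{eqconj}
with $H_C^{\ast}$ gives $H_C^{\ast}F_x^{\ast} = \tilde{F}_x^{\ast}H_X^{\ast}$.
Since the only morphism with source $\ast$ is the identity, this proves (2).

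The equivalence in (3) is Proposition \ref{propcrit} for $H$. When $H^{\ast}$
is a quasi-isomorphism, all components of the natural transformation
$(H_X^{\ast})_X$ are invertible, and its inverse is the required isomorphism.
For the tautological extension, $H^{\ast}$ is the identity.
\end{proof}

\begin{remark}
If all $\gamma_{x,y}$ are identities, then $H_X\tilde{F}_x = F_xH_Y$ for
every $x: Y \lra X$. In this case the $H_X^{\ast}$ are natural already in the
category of $B_{\infty}$-algebras.
\end{remark}

\begin{remark}
To obtain Mayer--Vietoris triangles, Lowen combines the comparison with her
sheaf theorem \cite[Theorem 4.7]{support}. That theorem was not used above,
and her argument for it can be stated briefly. Let $\nnn_n(\AAA)$ be the set
of possible choices of objects and degrees for a string of length $n$. Then
$\CC^n(\AAA) = \prod_{\sigma \in \nnn_n(\AAA)} L_{\sigma}$, where
$L_{\sigma}$ is the corresponding module of multilinear maps. A subcartesian
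$F: \BBB \lra \AAA$ identifies $\CC^n(\BBB)$ with
$\prod_{\tau \in \nnn_n(\BBB)} L_{F\tau}$, and $F^{\ast}$ with precomposition
by $\nnn_n(F)$. Let $(\BBB_i \lra \AAA)_i$ be a subcartesian $n$-cover, so
that $\coprod_i \nnn_n(\BBB_i) \lra \nnn_n(\AAA)$ is surjective. As $\nnn_n$
preserves fibre products, a compatible family of $n$-cochains is a function
on $\coprod_i \nnn_n(\BBB_i)$ which is constant on the fibres of this
surjection. It therefore comes from a unique element of $\CC^n(\AAA)$.
\end{remark}

\end{document}
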